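\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\tF}{\widetilde{\mathcal F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\na}{\nabla}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A pathwise proof of the averaging principle for the two-scale sampler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In its mean-field limit, the two-scale sampler of Leclerc and Monmarché couples a fast Wasserstein gradient flow with a slow diffusion. Their averaging theorem identifies the limit of this system when the two time-scales separate. In this note, we give a short deterministic proof of this theorem. To estimate the error at time $t$, we follow over the whole interval $[0,t]$ one fixed free energy, the one indexed by the limit process at time $t$. This gives a closed Grönwall inequality, without truncation, moment estimates or stochastic calculus. The convergence is obtained for every continuous path of the noise, under weaker conditions on the energy.
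\end{abstract}

\section{Introduction}

\subsection{Overview}

\paragraph{Motivation.} Let $\mathcal E_0:\mathcal P_2(\R^d)\rightarrow(-\infty,\infty]$ be a convex or nearly convex energy, $\mathcal H(\nu)=\int\nu\ln\nu$ the entropy and $\varphi:\R^d\rightarrow\R^m$ a feature map. Because of its concave term, the free energy $\mathcal E_0(\nu)-\frac12|\nu(\varphi)|^2+\mathcal H(\nu)$ may have many local minimisers. In order to visit them, Leclerc and Monmarché~\cite{LM} trade this term for a linear one, which gives the family
\[
\mathcal F_\theta(\nu)=\mathcal E_0(\nu)-\theta\cdot\nu(\varphi)+\mathcal H(\nu)\,,\qquad\theta\in\R^m\,,
\]
and they let $\theta$ diffuse slowly, at a temperature $\beta^{-1}$. Denote the Wasserstein gradient of $\mathcal F_\theta$ by
\[
v_\theta(\nu)=\na\ln\nu+D\mathcal E_0(\nu,\cdot)-\na(\theta\cdot\varphi)\,.
\]
With infinitely many particles, and on the slow time-scale, their sampler is
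\begin{equation}\label{eq:system}
\left\{
\begin{array}{rcl}
\varepsilon\,\partial_t\nu_t^\varepsilon&=&\na\cdot\left(\nu_t^\varepsilon\,v_{\Theta_t^\varepsilon}(\nu_t^\varepsilon)\right)\\[3pt]
\dd\Theta_t^\varepsilon&=&\left(\nu_t^\varepsilon(\varphi)-\Theta_t^\varepsilon\right)\dd t+\sqrt{2/\beta}\,\dd B_t\,,
\end{array}\right.
\end{equation}
where the Brownian motion $B$ and the initial condition $(\nu_0,\Theta_0)$ do not depend on $\varepsilon$. The method is justified by the averaging theorem~\cite[Theorem 3]{LM}: as $\varepsilon\rightarrow0$, $(\nu_t^\varepsilon,\Theta_t^\varepsilon)$ converges in probability to $(\mu_{\Theta_t^0},\Theta_t^0)$ for $t>0$, where $\mu_\theta$ is the minimiser of $\mathcal F_\theta$ and
\begin{equation}\label{eq:limit}
\dd\Theta_t^0=\big(\mu_{\Theta_t^0}(\varphi)-\Theta_t^0\big)\dd t+\sqrt{2/\beta}\,\dd B_t\,,\qquad\Theta_0^0=\Theta_0\,.
\end{equation}
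Our goal is to give a simpler proof of this theorem. The passage from the particle system to~\eqref{eq:system}, which is a separate coupling argument in~\cite{LM}, is not revisited here.

\paragraph{Related literature.} The only proof we know of is the original one~\cite[Section 4.2]{LM}. In the spirit of Khasminskii's method~\cite{Khasminskii}, it freezes $\Theta^\varepsilon$ at the beginning of a time window of length of order $\varepsilon\ln\varepsilon^{-1}$. This calls for bounds on the coupled system which are uniform in $\varepsilon$. The dynamics is truncated to keep the relaxation rate away from zero, and the probability to reach the truncation is estimated (Lemma~7 there). Moments and increments of the truncated process are bounded by means of Itô's formula (Lemmas~9 and~10), and the free energies at the two ends of the window are compared (Lemma~6 and Proposition~11). Averaging is then proven for the truncated process (Proposition~8), and finally the truncation is removed.

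We freeze the parameter at $\Theta_t^0$, the value of the \emph{limit} process at the \emph{final} time, and we integrate from time $0$. The relaxation rate is then needed only along the path $\Theta^0$, which does not depend on $\varepsilon$, so that there is nothing to truncate. The free energy has to be bounded only at $\nu_0$, so that no a priori estimate is required. The remaining error involves the modulus of continuity of $\Theta^0$ and the difference $\Theta^\varepsilon-\Theta^0$, and the latter is absorbed by Grönwall's lemma.

Our contribution is this way of closing the estimate, and the ingredients are known. The differential inequality~\eqref{eq:ISS} is the usual input-to-state stability estimate for perturbed gradient flows, see~\cite{Sontag} and, in the Wasserstein space, \cite[Proposition 5.1]{PM}. A version of it is in the proofs of~\cite[Lemma 5 and Proposition 11]{LM}. Such estimates are a classical tool for singular perturbations in control theory~\cite{TMN}, and the limit process is frozen on a time grid in~\cite{AO}, for a different McKean--Vlasov system. Proposition~\ref{prop:PL} plays the role of~\cite[Proposition 2 and Lemma 5]{LM}. We prove it in full, by a variant of the entropy sandwich of~\cite{Chizat,NWS} and of its semi-convex extension~\cite[Lemma 3]{MR}.

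\paragraph{Organisation.} Section~\ref{subsec:def} fixes the framework and recalls the classical inequalities that we use. The results are stated in Section~\ref{sec:theory} and proven in Section~\ref{sec:proofs}.

\subsection{Some definitions and notations}\label{subsec:def}

The Wasserstein distances are denoted by $\mathcal W_p$, the relative entropy by $\mathcal H(\nu|\pi)$ and the Fisher information by $\mathcal I(\nu|\pi)=\int|\na\ln(\dd\nu/\dd\pi)|^2\dd\nu$. The norm $\|\nu-\pi\|_{TV}$ is the total mass of $|\nu-\pi|$. The map $\varphi$ will be $\ell$-Lipschitz continuous, hence $|\nu(\varphi)-\rho(\varphi)|\leqslant\ell\,\mathcal W_2(\nu,\rho)$. The set $\mathcal D=\{\nu\in\mathcal P_2(\R^d):\mathcal F_\theta(\nu)<\infty\}$, which we suppose non-empty, does not depend on $\theta$. We set
\[
\tF_\theta=\mathcal F_\theta-\inf\mathcal F_\theta\,,\qquad\mathcal I_\theta(\nu)=\int_{\R^d}|v_\theta(\nu)|^2\dd\nu\,.
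\]

\paragraph{Derivatives and solutions.} Both are understood as in the proofs of~\cite{LM}. First, we write $E_\nu=\frac{\delta\mathcal E_0}{\delta m}(\nu,\cdot)$ and $D\mathcal E_0(\nu,\cdot)=\na E_\nu$. If $\nu$ and $\rho$ have finite energy, then $E_\nu$ is integrable for both and
\begin{equation}\label{eq:derivative}
\lim_{t\downarrow0}\frac{\mathcal E_0((1-t)\nu+t\rho)-\mathcal E_0(\nu)}{t}=\int_{\R^d}E_\nu\,\dd(\rho-\nu)\,.
\end{equation}
This is the convention of~\cite[Section 2.1]{MR}, on which~\cite{LM} relies. Second, the averaging theorem is a statement on given solutions, and well-posedness of the PDE is not part of it. As in~\cite{LM}, we take as granted that~\eqref{eq:system} and the gradient flows of the $\mathcal F_\theta$ have solutions starting from any point of $\mathcal D$. In both cases the measure solves $\varepsilon\partial_s\nu_s=\na\cdot(\nu_sv_{\psi_s}(\nu_s))$ for some continuous path $\psi$, which is constant for a gradient flow. Solutions are $\mathcal W_2$-continuous and obey the usual chain rule~\cite{AGS}: for each fixed $\theta$, $s\mapsto\mathcal F_\theta(\nu_s)$ is absolutely continuous on bounded intervals and, for almost all $s$, $\mathcal I_\theta(\nu_s)<\infty$ and
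\begin{equation}\label{eq:chain}
\varepsilon\frac{\dd}{\dd s}\mathcal F_\theta(\nu_s)=-\int_{\R^d}v_\theta(\nu_s)\cdot v_{\psi_s}(\nu_s)\,\dd\nu_s\,.
\end{equation}
The proofs of~\cite[Lemma 5 and Proposition 11]{LM} start from this same identity.

\paragraph{Classical inequalities.} We use Pinsker's inequality $\|\nu-\pi\|_{TV}^2\leqslant2\mathcal H(\nu|\pi)$, and the following fact. If $U:\R^d\rightarrow\R$ is the sum of a $\kappa$-strongly convex function, a function bounded by $M$ and an $L$-Lipschitz function, there is $\alpha=\alpha(\kappa,M,L,d)>0$ such that the probability measure $\pi\propto e^{-U}$ satisfies
\begin{equation}\label{eq:classical}
\forall\nu\in\mathcal P_2(\R^d),\qquad\frac\alpha2\mathcal W_2^2(\nu,\pi)\leqslant\mathcal H(\nu|\pi)\leqslant\frac1{2\alpha}\mathcal I(\nu|\pi)\,.
\end{equation}
Indeed, a Gaussian smoothing of the Lipschitz part shows that $U$ is a bounded perturbation of a $\kappa/2$-strongly convex function (Miclo's trick, see~\cite[Lemma 2.1]{BGMZ}). The right inequality thus follows from the Bakry--Émery and Holley--Stroock criteria~\cite{BGL}, and it implies the left one by the Otto--Villani theorem~\cite{OV,BGL}.

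\section{Theoretical results}\label{sec:theory}

\begin{assumption}\label{assum}\
\begin{enumerate}
\item The energy $\mathcal E_0$ is lower semi-continuous (along weakly converging sequences with bounded second moments) and has an intrinsic derivative $D\mathcal E_0$.
\item For some $\eta\in[0,1/2)$, all $\nu,\rho\in\mathcal P_2(\R^d)$ and all $t\in[0,1]$,
\begin{equation}\label{eq:semiconvex}
\mathcal E_0((1-t)\nu+t\rho)\leqslant(1-t)\mathcal E_0(\nu)+t\mathcal E_0(\rho)+t(1-t)\eta\|\rho-\nu\|_{TV}^2\,.
\end{equation}
\item For some $c_0,C_0>0$ and all $\nu\in\mathcal P_2(\R^d)$, $\mathcal E_0(\nu)\geqslant c_0\int|x|^2\dd\nu-C_0$.
\item For some $\kappa,M,L>0$, each $E_\nu$ is the sum of a $\kappa$-strongly convex function, a function bounded by $M$ and an $L$-Lipschitz function.
\item The map $\varphi$ is $\ell$-Lipschitz continuous.
\end{enumerate}
\end{assumption}

All these conditions are assumed in~\cite[Theorem 3]{LM}. That theorem also requires that $\eta<1/4$, that each coordinate of $\varphi$ is linear or bounded, and that $|\Theta_0|^2$ and $\mathcal F_{\Theta_0}(\nu_0)$ are integrable. From this, we only keep that $\nu_0\in\mathcal D$ almost surely.

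We need one preliminary statement, about a fixed parameter $\theta$. It consists of a transport inequality and a Polyak--Łojasiewicz (PL) inequality.

\begin{proposition}\label{prop:PL}
Under Assumption~\ref{assum}, each $\mathcal F_\theta$ has a unique minimiser $\mu_\theta$. For all $R\geqslant0$ there is $\lambda_R>0$ such that, for $|\theta|\leqslant R$ and $\nu\in\mathcal D$,
\begin{equation}\label{eq:PL}
\frac{\lambda_R}2\mathcal W_2^2(\nu,\mu_\theta)\leqslant\tF_\theta(\nu)\leqslant\frac1{2\lambda_R}\mathcal I_\theta(\nu)\,.
\end{equation}
\end{proposition}

The noise being additive, the equations for $\Theta^\varepsilon$ and $\Theta^0$ make sense in integral form for any continuous path $B$. We can now state the averaging theorem.

\begin{theorem}\label{thm:averaging}
Under Assumption~\ref{assum}, let $B:\R_+\rightarrow\R^m$ be continuous, $\Theta_0\in\R^m$ and $\nu_0\in\mathcal D$. Then~\eqref{eq:limit} has a unique solution and, for all $T>t_0>0$,
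\begin{equation}\label{eq:pathwise}
\sup_{t\in[0,T]}|\Theta_t^\varepsilon-\Theta_t^0|+\sup_{t\in[t_0,T]}\mathcal W_2(\nu_t^\varepsilon,\mu_{\Theta_t^0})\underset{\varepsilon\rightarrow0}\longrightarrow0\,.
\end{equation}
In particular, if $B$ is a Brownian motion and $(\nu_0,\Theta_0)$ is random with $\nu_0\in\mathcal D$ almost surely, then for all $\delta>0$,
\begin{equation}\label{eq:proba}
\sup_{t\in[0,T]}\mathbb P\left(|\Theta_t^\varepsilon-\Theta_t^0|\geqslant\delta\right)+\sup_{t\in[t_0,T]}\mathbb P\left(\mathcal W_2(\nu_t^\varepsilon,\mu_{\Theta_t^0})\geqslant\delta\right)\underset{\varepsilon\rightarrow0}\longrightarrow0\,.
\end{equation}
\end{theorem}

The limit~\eqref{eq:proba} is the conclusion of~\cite[Theorem 3]{LM}. For a linear $\varphi$, \cite[Remark 2]{LM} also gives a mean square error of order $\varepsilon\ln\varepsilon^{-1}$. Our proof recovers this rate, without the logarithm.

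\begin{corollary}\label{cor:rate}
In the random setting of Theorem~\ref{thm:averaging}, suppose that $\varphi$ is linear and that $|\Theta_0|^2$ and $\mathcal F_{\Theta_0}(\nu_0)$ are integrable. Then there are $\lambda,C_T>0$ such that, for all $\varepsilon>0$ and $t\in[0,T]$,
\[
\mathbb E\Big(\sup_{s\in[0,T]}|\Theta_s^\varepsilon-\Theta_s^0|^2\Big)\leqslant C_T\,\varepsilon\,,\qquad\mathbb E\left(\mathcal W_2^2(\nu_t^\varepsilon,\mu_{\Theta_t^0})\right)\leqslant C_T\big(\varepsilon+e^{-\lambda t/\varepsilon}\big)\,.
\]
\end{corollary}

\section{Proofs}\label{sec:proofs}

\subsection{Transport and PL inequalities}

\begin{proof}[Proof of Proposition~\ref{prop:PL}]
Fix $|\theta|\leqslant R$ and consider the probability measures $\Gamma_\nu\propto\exp(-E_\nu+\theta\cdot\varphi)$. They all satisfy~\eqref{eq:classical} with $\alpha=\alpha(\kappa,M,L+R\ell,d)$, and $\mathcal I(\nu|\Gamma_\nu)=\mathcal I_\theta(\nu)$. We take $\lambda_R=(1-2\eta)\alpha$.

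\medskip\noindent\emph{A self-consistent minimiser.} Since the relative entropy with respect to a Gaussian law is non-negative, $\mathcal H(\nu)+\frac{c_0}4\int|x|^2\dd\nu$ is bounded from below. As $\varphi$ grows at most linearly, Young's inequality gives a constant $C$, independent of $\theta$ and $\nu$, such that
\begin{equation}\label{eq:coercive}
\mathcal F_\theta(\nu)\geqslant\frac{c_0}2\int_{\R^d}|x|^2\dd\nu-C(1+|\theta|^2)\,.
\end{equation}
A minimising sequence thus has bounded second moments, hence a $\mathcal W_1$-limit point in $\mathcal P_2(\R^d)$, which is a minimiser by lower semi-continuity. Along the gradient flow started there, $\mathcal F_\theta$ cannot decrease. By~\eqref{eq:chain}, this flow therefore passes through a minimiser $\mu$ with $\mathcal I_\theta(\mu)=0$, and then $\mu=\Gamma_\mu$ by~\eqref{eq:classical}.

\medskip\noindent\emph{The two inequalities.} For $\nu,\rho\in\mathcal D$, \eqref{eq:derivative} and~\eqref{eq:semiconvex} give $\int E_\nu\,\dd(\rho-\nu)\leqslant\mathcal E_0(\rho)-\mathcal E_0(\nu)+\eta\|\rho-\nu\|_{TV}^2$. Adding $\mathcal H(\rho)-\mathcal H(\nu)-\theta\cdot(\rho(\varphi)-\nu(\varphi))$ to both sides, we get
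\begin{equation}\label{eq:tangent}
\mathcal H(\rho|\Gamma_\nu)-\mathcal H(\nu|\Gamma_\nu)\leqslant\mathcal F_\theta(\rho)-\mathcal F_\theta(\nu)+\eta\|\rho-\nu\|_{TV}^2\,,
\end{equation}
where all terms are finite. First, take $\nu=\mu$ in~\eqref{eq:tangent}. By Pinsker's inequality and~\eqref{eq:classical},
\[
\tF_\theta(\rho)\geqslant(1-2\eta)\mathcal H(\rho|\mu)\geqslant\frac{\lambda_R}2\mathcal W_2^2(\rho,\mu)\,.
\]
This is the left inequality in~\eqref{eq:PL}, and it shows that $\mu_\theta:=\mu$ is the only minimiser. Second, take $\rho=\mu$ in~\eqref{eq:tangent}, and write $a=\mathcal H(\nu|\Gamma_\nu)^{1/2}$ and $b=\mathcal H(\mu|\Gamma_\nu)^{1/2}$. The triangle and Pinsker inequalities give $\|\mu-\nu\|_{TV}\leqslant\sqrt2(a+b)$, so that
\[
\tF_\theta(\nu)\leqslant a^2-b^2+2\eta(a+b)^2=2a(a+b)-(1-2\eta)(a+b)^2\leqslant\frac{a^2}{1-2\eta}\leqslant\frac{\mathcal I_\theta(\nu)}{2\lambda_R}\,,
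\]
by~\eqref{eq:classical} again.
\end{proof}

\subsection{Averaging}

\begin{proof}[Proof of Theorem~\ref{thm:averaging}]
\emph{The limit path.} For $|\theta|\leqslant R$ and $\psi\in\R^m$, by~\eqref{eq:PL},
\[
\frac{\lambda_R}2\mathcal W_2^2(\mu_\psi,\mu_\theta)\leqslant\tF_\theta(\mu_\psi)+\tF_\psi(\mu_\theta)=(\psi-\theta)\cdot\left(\mu_\psi(\varphi)-\mu_\theta(\varphi)\right)\leqslant\ell\,|\psi-\theta|\,\mathcal W_2(\mu_\psi,\mu_\theta)\,.
\]
Hence $\psi\mapsto\mu_\psi$ is locally Lipschitz continuous and, taking $\theta=0$, $\mu_\psi(\varphi)$ grows at most linearly. Seen as an ordinary differential equation for $\Theta^0-\sqrt{2/\beta}B$, \eqref{eq:limit} thus has a unique global solution. Set
\[
R=\max_{t\in[0,T]}|\Theta_t^0|\,,\qquad\lambda=\lambda_R\,,\qquad w_\varepsilon(t)=\mathcal W_2^2(\nu_t^\varepsilon,\mu_{\Theta_t^0})\,.
\]
The function $w_\varepsilon$ is continuous, and $\lambda$ does not depend on $\varepsilon$.

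\medskip\noindent\emph{The slow variable.} The noise cancels in $\Theta^\varepsilon-\Theta^0$. By variation of constants and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:slow}
|\Theta_t^\varepsilon-\Theta_t^0|^2=\left|\int_0^te^{s-t}\left(\nu_s^\varepsilon(\varphi)-\mu_{\Theta_s^0}(\varphi)\right)\dd s\right|^2\leqslant\frac{\ell^2}2\int_0^tw_\varepsilon\,.
\end{equation}

\medskip\noindent\emph{The fast variable.} Fix $t\in[0,T]$ and $\theta=\Theta_t^0$. The vector fields $v_\theta(\nu_s^\varepsilon)$ and $v_{\Theta_s^\varepsilon}(\nu_s^\varepsilon)$ differ by at most $\ell|\Theta_s^\varepsilon-\theta|$. Applying $-2x\cdot y\leqslant-|x|^2+|x-y|^2$ in~\eqref{eq:chain}, and then the right inequality in~\eqref{eq:PL}, we obtain for almost all $s\in[0,t]$
\begin{align}
\varepsilon\frac{\dd}{\dd s}\tF_\theta(\nu_s^\varepsilon)+\lambda\tF_\theta(\nu_s^\varepsilon)&\leqslant\frac{\ell^2}2|\Theta_s^\varepsilon-\theta|^2\label{eq:ISS}\\
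&\leqslant\ell^2|\Theta_s^0-\Theta_t^0|^2+\frac{\ell^4}2\int_0^tw_\varepsilon\,,\nonumber
\end{align}
where the second line follows from~\eqref{eq:slow} at time $s$. Multiply by $\varepsilon^{-1}e^{-\lambda(t-s)/\varepsilon}$ and integrate over $s\in[0,t]$. Since $w_\varepsilon(t)\leqslant\frac2\lambda\tF_\theta(\nu_t^\varepsilon)$ by the left inequality in~\eqref{eq:PL}, this yields
\begin{equation}\label{eq:closed}
w_\varepsilon(t)\leqslant r_\varepsilon(t)+\frac{\ell^4}{\lambda^2}\int_0^tw_\varepsilon\,,
\end{equation}
with
\[
r_\varepsilon(t)=\frac2\lambda e^{-\lambda t/\varepsilon}\,\tF_{\Theta_t^0}(\nu_0)+\frac{2\ell^2}\lambda\int_0^{t/\varepsilon}e^{-\lambda u}\,|\Theta_{t-\varepsilon u}^0-\Theta_t^0|^2\,\dd u\,.
\]

\medskip\noindent\emph{Conclusion.} As~\eqref{eq:closed} holds for all $t\in[0,T]$, Grönwall's lemma gives
\begin{equation}\label{eq:gronwall}
\int_0^Tw_\varepsilon\leqslant e^{\ell^4T/\lambda^2}\int_0^Tr_\varepsilon\,.
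\end{equation}
The remainder $r_\varepsilon$ involves only $\nu_0$ and the limit path. On $[0,T]$, $\tF_{\Theta_t^0}(\nu_0)$ is bounded thanks to~\eqref{eq:coercive}, and $\Theta^0$ is bounded and uniformly continuous. So $r_\varepsilon$ is bounded on $[0,T]$ uniformly in $\varepsilon$ and, by dominated convergence in $u$, it goes to $0$ uniformly on $[t_0,T]$ for every $t_0>0$. The right-hand side of~\eqref{eq:gronwall} therefore goes to $0$, and~\eqref{eq:pathwise} follows from~\eqref{eq:slow} and~\eqref{eq:closed}.

In the random setting, \eqref{eq:pathwise} holds almost surely along any sequence $\varepsilon_n\rightarrow0$, hence in probability. This implies~\eqref{eq:proba}.
\end{proof}

\subsection{Rate in the linear case}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
The linear function $-\theta\cdot\varphi$ can be put in the strongly convex part of $E_\nu-\theta\cdot\varphi$. The constant $\lambda=\lambda_R$ can thus be chosen independent of $R$, hence deterministic. Below, $C$ may depend on $T$ but not on $\varepsilon$. The drift of~\eqref{eq:limit} has linear growth, so that $\sup_{[0,T]}|\Theta^0|$ is square integrable and $\mathbb E|\Theta_t^0-\Theta_s^0|^2\leqslant C|t-s|$ on $[0,T]$. Using~\eqref{eq:coercive} to bound both $-\inf\mathcal F_\theta$ and the second moment of $\nu_0$,
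\[
\tF_\theta(\nu_0)=\mathcal F_{\Theta_0}(\nu_0)+(\Theta_0-\theta)\cdot\nu_0(\varphi)-\inf\mathcal F_\theta\leqslant C\left(1+|\mathcal F_{\Theta_0}(\nu_0)|+|\Theta_0|^2+|\theta|^2\right)\,.
\]
Consequently $\mathbb E\,r_\varepsilon(t)\leqslant C(e^{-\lambda t/\varepsilon}+\varepsilon)$ and $\mathbb E\int_0^Tr_\varepsilon\leqslant C\varepsilon$. It remains to take expectations in~\eqref{eq:gronwall}, in~\eqref{eq:closed}, and in the supremum of~\eqref{eq:slow} over $[0,T]$.
\end{proof}

\end{document}
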